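\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\mathbb{N}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\starn}{{}^*\mathbb{N}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lBD}{\operatorname{\ell BD}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Counting proofs for logarithmic density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{log density, monad measure space, productsets}

\begin{abstract}
We give short proofs of the principal results of Di Nasso, Goldbring, Jin, Leth, Lupini, and Mahlburg on Banach logarithmic density. Their monad measure is shown to be the image of counting measure on a geometric progression, which makes it evident that multiplication is measure-preserving. Their productset theorem, that $A\cdot B$ has multiplicatively bounded gaps on arbitrarily long intervals when $A$ and $B$ have positive Banach logarithmic density, is deduced from one explicit injection between finite sets. A similar injection yields their approximate geometric progressions, with any prescribed ratio and without multiple recurrence.
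\end{abstract}

\maketitle

\section{Introduction}

Jin's sumset theorem \cite{jin} says that the sum of two sets of integers of positive Banach density has bounded gaps on arbitrarily long intervals. Its original proof takes place in a hyperfinite interval, where translation preserves the Loeb counting measure. In \cite{monad}, Di Nasso, Goldbring, Jin, Leth, Lupini, and Mahlburg built a multiplicative version of this setting. They give the integer $x$ the weight $1/x$ and collapse into a single \emph{monad} those integers whose ratios lie in a multiplicative cut. Their main result is that multiplication preserves the resulting measure on monads. They apply it to sets of positive Banach log density in two ways. With Furstenberg's multiple recurrence theorem, it gives approximate geometric progressions. With a Lebesgue density theorem for monads and the invariance of the measure under inversion, it gives a productset analog of Jin's theorem.

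In this paper, we prove the main result and both applications from the definitions. The proof of invariance in \cite{monad} breaks internal sets into connected components, adjusts the components, and estimates the error made in dilating each one. We observe instead that the measure on the monads of $[k,Nk]$ is the image of counting measure on $k,2k,4k,\ldots$. Multiplication by $a$ carries this progression to $ka,2ka,4ka,\ldots$, so nothing remains to be estimated.

The shortest route to the productset theorem that we can assemble from the literature is to take logarithms, as in the sequel \cite{approx}, and then to prove Jin's theorem. Several short proofs of the latter are available. Beiglb\"ock, Bergelson, and Fish \cite[Section 2]{BBF} first prove Hindman's lemma \cite[Theorem 3.8]{hindman} that a set of positive Banach density has neighborhoods of density close to $1$. They then find dense intervals of equal length for the two sets and finish by the pigeonhole principle. Beiglb\"ock \cite{beiglbock} reduces to the case of a difference set by means of a measure on the space of ultrafilters. Di Nasso \cite{dinasso} makes such a reduction elementary, using an averaging lemma followed by an inductive selection of shifts along a sequence of intervals.

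We replace these steps by the single injection
\[
(p,q,i)\mapsto(p+s,\,q-s),
\]
in which $s$ moves $p+q$ into a gap of the sumset at the $i$th scale. The first coordinate of the image reveals $i$, and the sum of the coordinates reveals $p+q$. No density has to be increased, no limit object is constructed, and the intervals on which the two sets are dense need not be related in any way. The same injection handles arbitrary cuts.

Section 2 contains the proof that multiplication is measure-preserving. In Section 3, we obtain approximate geometric progressions without the theorems of Furstenberg or Szemer\'edi. The last section treats productsets. A reader interested only in the standard productset theorem needs just Subsection 2.1, Lemma \ref{injection}, and Theorem \ref{product}, none of which uses nonstandard analysis. We neither use nor reprove the Lebesgue density theorem of \cite{monad}.

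\subsection{Acknowledgements}

The definitions of the density and of the measure spaces, as well as the theorems being reproved, come from \cite{monad}. The logarithmic change of coordinates was announced there and carried out for standard sets in \cite{approx}; Lemma \ref{logs} is a crude form of \cite[Proposition 3.1]{approx}. Our injection descends from two ideas that appear as separate steps in \cite{beiglbock,dinasso}: intersecting one set with a shift of the other, and packing disjoint translates as in the usual proof of F\o lner's theorem on difference sets. Comparing a set with its neighborhoods is also the idea behind Hindman's lemma and Stromberg's proof \cite{stromberg} of the Steinhaus theorem.

\section{Densities, monads, and measures}

\subsection{Densities and shells}

\begin{convention}
We write $\n=\{1,2,\ldots\}$. Intervals consist of integers or hyperintegers. For $x\geq 1$, we set $\lambda(x):=\lfloor\log_2x\rfloor$, so that $2^{\lambda(x)}\leq x<2^{\lambda(x)+1}$.
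\end{convention}

\begin{definition}
The \emph{Banach log density} of $A\subseteq\n$ is
\[
\lBD(A):=\limsup_{n\to\infty}\ \sup_{k\geq1}\frac{1}{\ln n}\sum_{x\in A\cap[k,nk]}\frac1x.
\]
\end{definition}

\noindent The upper limit is in fact a limit \cite[Proposition 2.8]{monad}, but we will not need this.

\begin{lemma}\label{logs}
Suppose that $0<2\delta<\lBD(A)$. Then there are arbitrarily long finite intervals $I$ with $|\lambda(A)\cap I|\geq\delta|I|$.
\end{lemma}

\begin{proof}
For arbitrarily large $n$, there is $k$ with $\sum_{x\in A\cap[k,nk]}1/x\geq2\delta\ln n$. Each block $[2^j,2^{j+1})$ contributes at most $1$ to this sum, so $I:=[\lambda(k),\lambda(nk)]$ contains at least $2\delta\ln n$ elements of $\lambda(A)$. For large $n$, we have $\log_2n\leq|I|\leq\log_2n+2\leq2\ln n$.
\end{proof}

\begin{definition}
Given $P\subseteq\z$ and integers $0\leq u_0\leq u_1\leq\cdots$, the \emph{$i$th shell} of $P$ is
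\[
\bigl(P+[0,u_{i+1}]\bigr)\setminus\bigl(P+[0,u_i]\bigr).
\]
\end{definition}

\noindent Since the sets $P+[0,u_i]$ increase with $i$, the shells are pairwise disjoint.

\subsection{Multiplicative cuts}

We work in a countably saturated nonstandard universe. Fix an infinite $N\in\starn$ and a \emph{multiplicative cut} $V\subseteq[1,N]$, that is, an initial segment of $\starn$ that contains $\n$ and is closed under products. The largest such cut is
\[
V_N:=\{a\in\starn: a^n\leq N\text{ for all }n\in\n\}.
\]

For $a,b\in\starn$, write $a\sim b$ if $a\leq vb$ and $b\leq va$ for some $v\in V$. The equivalence class $\varphi(a)$ of $a$ is its \emph{monad}. In particular, numbers within a finite factor of one another have the same monad. Monads are convex, so they inherit the order of $\starn$. Since $ab\sim ac$ exactly when $b\sim c$, the rule $\varphi(a)\varphi(b):=\varphi(ab)$ defines a cancellative multiplication of monads.

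\subsection{Quotient measure spaces}

For $k\in\starn$, let $\nu_k$ be the Loeb measure on $[k,Nk]$ whose value on an internal set $C$ is
\[
\nu_k(C)=\st\left(\frac1{\ln N}\sum_{x\in C}\frac1x\right).
\]
Recall that a set $S$ is Loeb measurable exactly when, for each standard $\epsilon>0$, there are internal sets $C\subseteq S\subseteq D$ such that $D\setminus C$ has measure less than $\epsilon$.

\begin{definition}
Set $\HH_k=\HH_{k,N,V}:=\varphi([k,Nk])$. A set $E\subseteq\HH_k$ is \emph{measurable} if $\{x\in[k,Nk]:\varphi(x)\in E\}$ is $\nu_k$-measurable, and $\mm_k(E)$ is then the $\nu_k$-measure of that set.
\end{definition}

Put $L:=\lambda(N)$ and let $\mu$ be the Loeb measure on $[0,L]$ obtained from normalized counting measure. Neither depends on $k$. Define
\[
\pi_k:[0,L]\to\HH_k,\qquad \pi_k(j):=\varphi(2^jk).
\]

\begin{proposition}\label{counting}
The map $\pi_k$ is onto. A set $E\subseteq\HH_k$ is measurable if and only if $\pi_k^{-1}(E)$ is $\mu$-measurable, and then $\mm_k(E)=\mu(\pi_k^{-1}(E))$.
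\end{proposition}

\begin{proof}
The internal map $f:[k,Nk]\to[0,L]$ given by $f(x):=\lambda(x/k)$ satisfies $\varphi(x)=\pi_k(f(x))$. Hence $\pi_k$ is onto, and it suffices to show that $S\subseteq[0,L]$ is $\mu$-measurable if and only if $f^{-1}(S)$ is $\nu_k$-measurable, with the same measure.

First let $S$ be internal. The weights $w(x):=\ln(x+1)-\ln x$ satisfy $0\leq 1/x-w(x)\leq1/(2x^2)$, so using them in place of $1/x$ changes any sum by less than $1$. For $j<L$, the weight of the fiber $f^{-1}(j)=[2^jk,2^{j+1}k)$ telescopes to $\ln2$, and the last fiber has weight at most $\ln 2$. Thus $\sum_{x\in f^{-1}(S)}1/x$ is within $1$ of $|S|\ln2$. As $\ln N$ is infinite and within $1$ of $(L+1)\ln2$, we get $\nu_k(f^{-1}(S))=\mu(S)$.

For arbitrary $S$, internal approximations of $S$ therefore pull back to internal approximations of $f^{-1}(S)$ with the same measures. Conversely, given internal $C\subseteq f^{-1}(S)\subseteq D$, set
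\[
C':=f(C),\qquad D':=\{j\in[0,L]:f^{-1}(j)\subseteq D\}.
\]
These sets are internal, $C'\subseteq S\subseteq D'$, and $f^{-1}(D'\setminus C')\subseteq D\setminus C$. Hence $\mu(D'\setminus C')\leq\nu_k(D\setminus C)$.
\end{proof}

We can now prove the main result of \cite{monad}, stated there as Propositions 2.23 and 2.24. For $a\in\starn$ and a monad $e$, write $T_a(e):=\varphi(a)e$.

\begin{theorem}\label{invariance}
Let $k,a\in\starn$.
\begin{enumerate}
\item $T_a:\HH_k\to\HH_{ka}$ is a bijection, and both it and its inverse are measurable and measure-preserving.
\item If $a\in V_N$, then the measure spaces $\HH_k$ and $\HH_{ka}$ coincide up to null sets. Thus $T_a$ is an invertible measure-preserving transformation of $\HH_k$, defined almost everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By definition, $T_a\circ\pi_k=\pi_{ka}$. Hence $T_a$ maps $\HH_k$ onto $\HH_{ka}$, and it is injective by cancellation. For every $E\subseteq\HH_{ka}$, we have $\pi_k^{-1}(T_a^{-1}(E))=\pi_{ka}^{-1}(E)$. By Proposition \ref{counting}, if either of $E$ and $T_a^{-1}(E)$ is measurable, then so is the other, and their measures agree.

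(2) Put $d:=\lambda(a)$. Then $d/L$ is infinitesimal and $\pi_{ka}(j)=\pi_k(j+d)$ for $j\in[0,L-d]$. So, for any set $E$ of monads,
\[
\pi_k^{-1}(E)\cap[d,L]=\bigl(\pi_{ka}^{-1}(E)\cap[0,L-d]\bigr)+d.
\]
The intervals $[d,L]$ and $[0,L-d]$ are $\mu$-conull, and translation between them preserves $\mu$. By Proposition \ref{counting}, $\mm_k(E\cap\HH_k)=\mm_{ka}(E\cap\HH_{ka})$, each side being defined when the other is.
\end{proof}

\begin{remark}
Inversion \cite[Theorem 6.1]{monad} is just as quick, although we will not need it. For $x\in[1,N]$, we have $N/2<x\lfloor N/x\rfloor\leq N$. Hence $\varphi(\lfloor N/x\rfloor)$ is the unique monad whose product with $\varphi(x)$ is $\varphi(2^L)$. The map $\varphi(x)\mapsto\varphi(\lfloor N/x\rfloor)$ is therefore well defined on $\HH_1$ and sends $\pi_1(j)$ to $\pi_1(L-j)$. By Proposition \ref{counting}, it is a measure-preserving involution.
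\end{remark}

\section{Approximate geometric progressions}

Following \cite{monad}, call $G\subseteq\n$ an \emph{$n$-approximate subset} of $A$ if for each $x\in G$ there is $b\in A$ with $x/n<b<nx$. The next theorem contains \cite[Theorem 3.2]{monad}, which asks only that the ratio and the first term can be taken arbitrarily large.

\begin{theorem}\label{geometric}
Suppose that $\lBD(A)>0$ and $l\in\n$. Then there is $n\in\n$ with the following property: for every $r\in\n$, there are infinitely many $a\in\n$ such that $\{a,ar,\ldots,ar^{l-1}\}$ is an $n$-approximate subset of $A$.
\end{theorem}

\begin{proof}
Set $P:=\lambda(A)$ and take $\delta$ as in Lemma \ref{logs}.

\medskip
\noindent\textbf{Claim:} There is an integer $u\geq0$ such that, for every $r\in\n$, infinitely many $p\in P$ satisfy $p+\lambda(r^j)\in P+[0,u]$ for all $j\in[0,l)$.

\noindent\textbf{Proof of Claim:} Suppose not. Starting from $u_0:=0$, choose a ratio $r_i$ for which $u_i$ fails and set $u_{i+1}:=u_i+\lambda(r_i^l)$. Fix $K\in\n$. For every $p$ in a cofinite subset $P'$ of $P$ and every $i\in[0,K)$, we can choose $j=j(p,i)\in[0,l)$ with $p+\lambda(r_i^j)\notin P+[0,u_i]$. This point lies in the $i$th shell of $P$, so the map
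\[
(p,i)\mapsto\bigl(p+\lambda(r_i^j),\,j\bigr)
\]
is injective: the image determines $i$ and $j$, and hence $p$. Thus $K|P'\cap I|\leq l(|I|+u_K)$ for every finite interval $I$. Lemma \ref{logs} now gives $K\delta\leq l$, which is false for large $K$. This proves the claim.

\medskip
For $r$ and $p$ as in the claim, put $a:=2^p$, so that $\lambda(ar^j)=p+\lambda(r^j)$. For each $j\in[0,l)$, there is then $b\in A$ with $0\leq\lambda(ar^j)-\lambda(b)\leq u$, whence $b/2<ar^j<2^{u+1}b$. So $n:=2^{u+1}$ works.
\end{proof}

As in \cite{monad}, the factor $n$ depends on $A$ and $l$. For suitable ratios, \cite[Theorem 3.3]{approx} achieves the factor $2$ by means of Szemer\'edi's theorem; we do not recover that refinement. The claim can also be derived from Hindman's lemma.

\section{Productsets}

Both results of this section rest on the following finite statement.

\begin{lemma}\label{injection}
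Let $I,J\subseteq\z$ be finite intervals, let $P\subseteq I$ and $Q\subseteq J$, and let $0\leq u_0\leq\cdots\leq u_K$ be integers. Suppose that, for each $i\in[0,K)$, the set $P+Q+[0,u_i]$ contains no translate of $[0,u_{i+1}]$. Then
\[
K\,|P|\,|Q|\leq(|I|+u_K)(|J|+u_K).
\]
\end{lemma}

\begin{proof}
For $t\in\z$ and $i\in[0,K)$, let $s(t,i)$ be the least $s\in[0,u_{i+1}]$ with $t+s\notin P+Q+[0,u_i]$. It suffices to show that the map
\[
(p,q,i)\mapsto(p+s,\,q-s),\qquad s:=s(p+q,i),
\]
from $P\times Q\times[0,K)$ to $(I+[0,u_K])\times(J-[0,u_K])$ is injective.

The point $p+s$ is not in $P+[0,u_i]$, for adding $q$ would contradict the choice of $s$. So it lies in the $i$th shell of $P$, and the first coordinate of the image determines $i$. The sum of the two coordinates is $p+q$. Together these determine $s$, and hence $p$ and $q$.
\end{proof}

We now obtain the productset theorem \cite[Theorem 6.8]{monad}.

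\begin{theorem}\label{product}
Let $A,B\subseteq\n$ have positive Banach log density. Then there is $m\in\n$ with the following property: for every $n\in\n$, there is $x\in\n$ such that $[y,my]$ meets $A\cdot B$ for all $y\in[x,nx]$.
\end{theorem}

\begin{proof}
Set $P:=\lambda(A)$ and $Q:=\lambda(B)$, and take $\delta>0$ for which Lemma \ref{logs} applies to both $A$ and $B$. We claim that $P+Q+[0,u]$ contains arbitrarily long intervals for some $u$. If not, we can successively choose $0=u_0\leq u_1\leq\cdots$ so that $P+Q+[0,u_i]$ contains no translate of $[0,u_{i+1}]$. Given $K$, take intervals $I$ and $J$ for $A$ and $B$ from Lemma \ref{logs}, each with more than $u_K$ elements. Lemma \ref{injection}, applied to $P\cap I$ and $Q\cap J$, gives $K\delta^2\leq4$. This is false for large $K$, so the claim holds.

Put $m:=2^{u+3}$. Given $n$, choose $t\geq0$ with $[t,t+n+u]\subseteq P+Q+[0,u]$ and put $x:=2^t$. If $y\in[x,nx]$, then $c:=\lceil\log_2y\rceil$ lies in $[t,t+n]$, so $c+u\in P+Q+[0,u]$. That is, some $a\in A$ and $b\in B$ satisfy $c\leq\lambda(a)+\lambda(b)\leq c+u$. Therefore
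\[
y\leq2^c\leq ab<2^{c+u+2}<my.\qedhere
\]
\end{proof}

Finally, we prove the version for an arbitrary multiplicative cut $V\subseteq[1,N]$. When $X$ and $Y$ are images of internal sets, this is \cite[Lemma 6.7]{monad}.

\begin{theorem}\label{cuts}
Suppose that $X\subseteq\HH_{k,N,V}$ and $Y\subseteq\HH_{k',N,V}$ are measurable sets of positive measure. Then $XY$ contains an interval of $\HH_{kk',N^2,V}$ with distinct endpoints.
\end{theorem}

\begin{proof}
By Proposition \ref{counting}, there are a standard $\delta>0$ and internal sets $P\subseteq\pi_k^{-1}(X)$ and $Q\subseteq\pi_{k'}^{-1}(Y)$, each with at least $\delta(L+1)$ elements. Put $u_0:=0$ and, for standard $i$, let $u_{i+1}$ be the largest internal cardinality of an interval contained in the hyperfinite set $P+Q+[0,u_i]$. Then $u_{i+1}>u_i$, and that set contains no translate of $[0,u_{i+1}]$.

If $2^{u_K}\in V$, then $u_K\leq L$, and the transfer of Lemma \ref{injection} with $I=J=[0,L]$ gives $K\delta^2\leq4$. Hence there is a standard $i$ with $2^{u_i}\in V$ and $2^{u_{i+1}}\notin V$. Take an interval $[t,t']\subseteq P+Q+[0,u_i]$ with $u_{i+1}$ elements. Since $2\cdot2^{t'-t}\notin V$, the monads $\varphi(2^tkk')$ and $\varphi(2^{t'}kk')$ are distinct. Every monad in the closed interval between them has the form $\varphi(2^zkk')$ with $z\in[t,t']$. Write $z=p+q+s$ with $p\in P$, $q\in Q$, and $s\in[0,u_i]$. Then $2^s\in V$, and so
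\[
\varphi(2^zkk')=\varphi(2^pk)\,\varphi(2^qk')\in XY.\qedhere
\]
\end{proof}

\end{document}
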